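\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bn}{\mathbf n}
\newcommand{\dd}{\mathrm d}
\newcommand{\HW}{\mathrm H}

\begin{document}

\title{Haldane's dimension and Haldane-Wu state-counting\\ in a single Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find, for every statistical parameter $g>0$, the exact range of densities in
which one Hilbert space of fractional dimension can have both Haldane's
dimension and the Haldane-Wu entropy. Throughout this range we construct the
identity operator and resolve it in coherent states.

For $g=1/p$ with $p$ an integer, the two definitions of exclusion statistics
hold together at all densities up to complete filling. Previously they were
known to agree only in the dilute limit. For other $g<1/2$ they hold together
up to a critical density, given in closed form, and no choice of probabilities
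goes further. For $g>1/2$ they are incompatible at every positive density,
except for fermions.
\end{abstract}

\section{Introduction}

Haldane's generalization of the Pauli principle~\cite{Hald} contains two
prescriptions for particles sharing $K$ levels. The first gives the dimension
of the space available to the $N$-th particle when the others are held fixed:
\begin{equation}
d(N)=K-g(N-1). \label{d}
\end{equation}
The second, the Haldane-Wu state-counting, gives the dimension of the
$N$-particle space,
\begin{equation}
W_\HW(N)=\frac{1}{N!}\prod_{j=0}^{N-1}[d(N)+j], \label{WH}
\end{equation}
and leads to Wu's distribution~\cite{Wu}.

Several microscopic interpretations of (\ref{WH}) are known. If the weight of a
configuration factorizes over levels, negative weights are unavoidable for
$g\ne0,1$ \cite{NW,Poly}. Chaturvedi and Srinivasan~\cite{CS} and Murthy and
Shankar~\cite{MS} obtained positive weights by giving up factorization, and
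Fahssi~\cite{Fah} found such weights in closed form for rational $g\le1$. These
constructions treat each particle number separately. They do not impose
(\ref{d}) on the addition of a particle to a given configuration.

Ilinski and Gunn~\cite{IG1,IG2} started instead from (\ref{d}). They assigned a
probability to each configuration, so that $d(N)$ becomes a fractional
dimension. For $g=1/p$ their gas has Wu's second virial coefficient, but it
differs at higher orders, and they concluded that the two prescriptions are
inconsistent. Stepanenko and Gunn~\cite{SG} constructed coherent states for one
set of probabilities obeying (\ref{d}) and for another obeying (\ref{WH}), and
found the two equivalent only at low density.

Here we decide when a single set of probabilities can do both jobs. We require
(\ref{d}) exactly, for every configuration, and (\ref{WH}) for the entropy per
level as $K\to\infty$. Our result is the following.

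\emph{The two prescriptions are compatible at all densities $N/K$ up to $\nu$,
where $0<\nu\le1/g$, if and only if $\nu\le\nu_c(g)$. Here $\nu_c(1)=1$,
$\nu_c(g)=0$ for all other $g>1/2$, and}
\begin{equation}
\nu_c(g)=\frac{k}{1-g+\sqrt{(1-g)\,[(k+1)g-1]/(k-1)}}\ ,\qquad
k=\lfloor 1/g\rfloor ,\quad 0<g\le\tfrac12 . \label{nuc}
\end{equation}
\emph{In particular $\nu_c=1/g$ if and only if $1/g$ is an integer.}

The plan is as follows. Section~2 states the conditions precisely and
introduces three families of probabilities, whose coherent states are given in
section~3. In section~4 we show that $\nu_c$ cannot be exceeded. In section~5 we
construct probabilities obeying (\ref{d}) up to $\nu_c$, and in section~6 we
deform them so that (\ref{WH}) holds as well.

\section{Hilbert space and exchangeable sequences}

We write $h=1-g$, $p=1/g$ (not necessarily an integer) and
$(m)_j=m(m-1)\cdots(m-j+1)$. Following \cite{IG1,SG}, the statistics is defined
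by an operator on the bosonic Fock space,
\begin{equation}
{\rm Id}=\sum_{|\bn|\le M}\alpha(\bn)\,|\bn\rangle\langle\bn| ,\qquad
\alpha(\mathbf 0)=1,\qquad
Z={\rm Tr}\,[{\rm Id}\cdot{\rm e}^{-\beta(H-\mu\hat N)}],
\end{equation}
where $\bn=(n_1,\dots,n_K)$ and $|\bn|=\sum_i n_i$. The $N$-particle subspace
has dimension $W(N)=\sum_{|\bn|=N}\alpha(\bn)$.

We call the two prescriptions \emph{compatible up to density $\nu$} if for all
large $K$ we can choose $M\le K/g$, with $M/K\to\nu$, and $\alpha$ such that:
\begin{enumerate}
\item the weights are probabilities, $0\le\alpha(\bn)\le1$;
\item Haldane's dimension is exact for every configuration with $|\bn|<M$,
\begin{equation}
\sum_{i=1}^K\alpha(\bn+\mathbf e_i)=(K-g|\bn|)\,\alpha(\bn); \label{harm}
\end{equation}
\item $\max_{N\le M}|\ln W(N)-\ln W_\HW(N)|=o(K)$.
\end{enumerate}
Compatibility up to $\nu$ implies compatibility up to any smaller density.
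Averaging over permutations of the levels preserves all three conditions, so we
take $\alpha$ symmetric. Fermions satisfy the conditions for $g=1$.

For $g\neq1$, condition~3 cannot be strengthened to $W=W_\HW$. Indeed
(\ref{harm}) and $W(2)=W_\HW(2)$ give
$$
\alpha(2\mathbf e_1)=h\,\frac{K-g}{K},\qquad
\alpha(\mathbf e_1+\mathbf e_2)=1+\frac{gh}{K(K-1)} .
$$
The first is negative for $g>1$ and the second exceeds 1 for $g<1$.

Let us put
\begin{equation}
\alpha(\bn)=D_NP(\bn),\qquad D_N=\prod_{j=0}^{N-1}(K-gj),\qquad N=|\bn| .
\end{equation}
Then (\ref{harm}) reads $\sum_iP(\bn+\mathbf e_i)=P(\bn)$. Its non-negative
solutions therefore correspond to exchangeable random sequences of $M$ levels:
$P(\bn)$ is the probability that the first $N$ terms form a given word with
occupation numbers $\bn$. There are $N!/\prod n_i!$ such words, so
\begin{equation}
W(N)=\frac{D_N}{N!}R(N),\qquad R(N)=\Bigl\langle\prod_i n_i!\Bigr\rangle ,
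\label{R}
\end{equation}
the average being over the first $N$ terms. Clearly $R(N)\ge1$ and $R$ is
non-decreasing.

When $\ln R(N)=Kr(N/K)+o(K)$ we describe the function $r(n)$ by $c(n)$ or
$\sigma(n)$, defined by
\begin{equation}
{\rm e}^{r'(n)}=1+nc(n)=n/\sigma(n). \label{c}
\end{equation}
For $R_\HW=N!\,W_\HW/D_N$ Stirling's formula gives, uniformly for $N\le K/g$,
\begin{equation}
r_\HW(n)=(1+hn)\ln(1+hn)+ph(1-gn)\ln(1-gn).
\end{equation}
With $y=n/(1-gn)$ we have $r_\HW'=h\ln(1+y)$, whence
\begin{equation}
c_\HW(n)=h\int_0^1\frac{1+gy}{(1+sy)^{g}}\,\dd s . \label{cH}
\end{equation}
For $g<1$ the integrand has a positive derivative in $y$. Thus $c_\HW'>0$, and
$c_\HW$ rises from $h$ to $\infty$ on $0<n<p$.

We shall use three kinds of exchangeable sequence.

\emph{Urns.} Assign integer capacities $m_i\ge0$, with sum $M$, to the levels
in random order. Draw without replacement from an urn containing $m_i$ balls
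labelled $i$. Then $P(\bn)=\langle\prod_i(m_i)_{n_i}\rangle/(M)_N$ and
\begin{equation}
\sum_N\binom MN R(N)x^N=\prod_if_{m_i}(x),\qquad f_m(x)=\sum_{j=0}^m(m)_jx^j .
\label{urn}
\end{equation}
By conditioning on the occupation numbers of the whole sequence, every
symmetric solution is seen to be a convex combination of urns. This is the
finite form of de Finetti's theorem~\cite{DF}. The urn with all $m_i=p$ gives the
probabilities of~\cite{IG1}.

\emph{Diluted sequences.} Keep each term of a given sequence independently with
probability $\zeta$, and otherwise replace it by a uniformly random level. Let
$L$ of the first $N$ terms be kept, with occupation numbers $\bn'$. Adding a
uniformly placed particle to $j$ others multiplies $\prod n_i!$ on average by
$1+j/K$. Averaging over the kept positions we get
\begin{equation}
\alpha_\zeta(\bn)=\Bigl\langle\alpha(\bn')\prod_{j=L}^{N-1}
\Bigl(1-\frac{gj}K\Bigr)\Bigr\rangle,\qquad
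R_\zeta(N)=\Bigl\langle R(L)\prod_{j=L}^{N-1}\Bigl(1+\frac jK\Bigr)\Bigr\rangle .
\label{dil}
\end{equation}
In particular dilution preserves condition~1.

\emph{Cells.} Choose $B=\lceil bK\rceil$ levels at random, with $0<b\le1$, and
draw all terms independently and uniformly from them. Then
\begin{equation}
\alpha(\bn)\le D_NB^{-N},\qquad R(N)=\prod_{j<N}(1+j/B),\qquad c(n)=1/b .
\label{cell}
\end{equation}
The case $b=1$ is the gas with Haldane's dimension studied in~\cite{SG}. It has
$c=1$, whereas $c_\HW(0)=1-g$. Its agreement with (\ref{WH}) is therefore
confined to the leading order in the density.

\section{Coherent states}

The contour representation of~\cite{SG} extends to these sequences. In each
case $P(\bn)={\cal A}[\prod_i\chi_i^{n_i}]$ for a linear functional ${\cal A}$.
For a cell, $\chi_i=1/B$ on the chosen levels, $\chi_i=0$ elsewhere, and
${\cal A}$ is the average over the choice. For a diluted urn,
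$\chi_i=\zeta w_i/s+(1-\zeta)/K$ and
\begin{equation}
{\cal A}[\,\cdot\,]=\Bigl\langle\int_0^\infty\!\dd s\,
\frac{{\rm e}^{-s}s^M}{M!}\prod_{i=1}^K\oint\frac{\dd w_i}{2\pi{\rm i}}\,
\frac{m_i!\,{\rm e}^{w_i}}{w_i^{m_i+1}}\ [\,\cdot\,]\Bigr\rangle .
\end{equation}
This follows from the binomial theorem, since the integrals replace $w_i^j$ by
$(m_i)_j$ and $s^{-L}$ by $1/(M)_L$.

The bosonic coherent states $|z\rangle={\rm e}^{za^\dagger}|0\rangle$ satisfy
$\pi^{-1}\int\dd^2z\,{\rm e}^{-\bar zz}|\chi z\rangle\langle\bar z|
=\chi^{a^\dagger a}$. Hence
\begin{equation}
{\rm Id}={\cal A}\Bigl[\oint\dd\tau\,\Phi(\tau)\int\prod_{i=1}^K
\frac{\dd^2z_i}{\pi}{\rm e}^{-\bar z_iz_i}\,
|\{\tau\chi_iz_i\}\rangle\langle\{\bar z_i\}|\Bigr],\qquad
\Phi(\tau)=\frac1{2\pi{\rm i}}\sum_{N=0}^M\frac{D_N}{\tau^{N+1}} . \label{Id}
\end{equation}
The $\tau$ integral, around a small circle, is performed before ${\cal A}$ and
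removes all terms with $N>M$. For $H=\sum_i\epsilon_in_i$ we obtain
\begin{equation}
Z={\cal A}\Bigl[\oint\dd\tau\,\Phi(\tau)\prod_{i=1}^K
\bigl(1-\tau\chi_i{\rm e}^{-\beta(\epsilon_i-\mu)}\bigr)^{-1}\Bigr].
\end{equation}
These formulae also hold for convex combinations, with the corresponding
combination of the functionals ${\cal A}$.

\section{The critical density}

Assume conditions 1--3. We show that $\nu\le\nu_c$. For $g>1$ we have
$r_\HW<0$ at positive density, which contradicts $R\ge1$. So let $g<1$.

Urns are labelled by partitions of $M$, of which there are
${\rm e}^{O(\sqrt K)}$. Some urn therefore enters $\alpha$ with a coefficient
at least ${\rm e}^{-O(\sqrt K)}$. For this urn, uniformly,
\begin{equation}
R(N)\le{\rm e}^{Kr_\HW(N/K)+o(K)},\qquad \alpha(\bn)\le{\rm e}^{o(K)} .
\label{typ}
\end{equation}
At $N=M$ this gives $\sum_i\ln m_i!=O(K)$, so the capacities are uniformly
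integrable. Along a subsequence their empirical distribution converges to a
distribution with mean $\overline m=\nu$. A bar denotes an average over it.

Let $I(u,v)=u\ln\frac uv+(1-u)\ln\frac{1-u}{1-v}$. From (\ref{urn}),
(\ref{typ}) and $f_m\ge(1+x)^m$,
$$
\overline{\ln[f_m(x)/(1+x)^m]}\le
\max_{0\le n\le\nu}\Bigl[r_\HW(n)-\nu I\Bigl(\frac n\nu,\frac x{1+x}\Bigr)\Bigr].
$$
As $x\to0$ the maximizer tends to zero and obeys
$n/(\nu-n)=x{\rm e}^{r_\HW'(n)}$, so $n\sim\nu x$. Since $r_\HW\sim hn^2/2$,
the right side is at most $h\nu^2x^2/2+o(x^2)$. For each $m$ the logarithm on
the left is $m(m-1)x^2/2+O(x^3)$. Fatou's lemma gives
\begin{equation}
\overline{m^2}\le\kappa_2\equiv\nu+h\nu^2 . \label{m2}
\end{equation}

Next consider $N$ singly occupied levels. Their weight is
$D_Ne_N/[\binom KN(M)_N]$, where $e_N$ is the elementary symmetric function of
the capacities. Using (\ref{typ}) in $\sum_Ne_Nx^N$ we find
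$$
\overline{\ln(1+mx)}\le\Xi(x)\equiv\max_{0\le n\le\min(1,\nu)}
\int_0^n\ln\frac{x(1-s)(\nu-s)}{s(1-gs)}\,\dd s .
$$
The maximizer equals $x\Xi'(x)$ and solves $x(1-n)(\nu-n)=n(1-gn)$. Inverting
this series gives
$$
\Xi=\nu x-\tfrac12\kappa_2x^2+\tfrac13\kappa_3x^3+O(x^4),\qquad
\kappa_3=\nu+3h\nu^2+h(1-2g)\nu^3 .
$$
Consequently
$$
0\le\overline{\ln(1+mx)-mx+\tfrac12m^2x^2}\le
\tfrac12(\overline{m^2}-\kappa_2)x^2+\tfrac13\kappa_3x^3+O(x^4).
$$
With (\ref{m2}) this forces $\overline{m^2}=\kappa_2$. Fatou's lemma then gives
$\overline{m^3}\le\kappa_3$.

We now use the inequality $m(m-k)(m-k-1)\ge0$, familiar from the moment problem
on the non-negative integers~\cite{IKLS}. Its average, with
$k=\lfloor p\rfloor$, yields
\begin{equation}
Q(\nu)\equiv h(1-2g)\nu^2-2(k-1)h\nu+k(k-1)\ge0 . \label{Q}
\end{equation}
For $1/2<g<1$ we have $k=1$, and (\ref{Q}) fails for every $\nu>0$. For
$g\le1/2$ the function $Q$ is convex, $Q(0)>0$, its first zero is (\ref{nuc}),
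and $Q(p)=(p-k)(p-k-1)$. If $p$ is an integer then $\nu_c=p$. Otherwise
$Q(p)<0$, so $\nu_c<p$ and $Q<0$ on $(\nu_c,p]$. This proves $\nu\le\nu_c$.

Note that (\ref{m2}) did not use $\alpha\le1$. It bounds the variance of $m$ by
$\nu(1-g\nu)$. Complete filling thus requires an integer $1/g$ even if
arbitrary non-negative weights are allowed.

\section{Haldane's dimension procedure}

From now on $g\le1/2$ and $\nu=\nu_c$. The last section suggests an urn with
capacities $0$, $k$ and $k+1$. We construct it and prove that its weights
$\alpha_0$ are probabilities.

By continuity we can choose $0\le\theta<1$ with
$p-1=(k-1+\theta)^2/(k-1+\theta^2)$. Put
\begin{equation}
t=\frac{k-1+\theta^2}{k-1+\theta}\ge\theta,\qquad
\eta=1-t=\frac{\theta(1-\theta)}{k-1+\theta}.
\end{equation}
Substitution shows that $Q(pt)=0$. Hence
\begin{equation}
\nu=pt=k+\theta-\eta\ge k,\qquad h\nu=k-1+\theta . \label{par}
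\end{equation}
Let $\rho_k=\nu(1-\theta)/k$ and $\rho_{k+1}=\nu\theta/(k+1)$. Their sum is at
most 1, since this is equivalent to $\eta\ge\theta(1-\theta)/(k+1-\theta)$.

If $p$ is an integer then $\theta=0$ and every level has capacity $p$. In this
case $\alpha_0=\prod_i(p)_{n_i}/p^{n_i}\le1$, as in~\cite{IG1}, and the rest of
this section is not needed.

For $\theta>0$ take $K_+=\lfloor\rho_{k+1}K\rfloor$ `large' levels of capacity
$k+1$ and $K_-=\lfloor K_+\rho_k/\rho_{k+1}\rfloor$ `small' levels of capacity
$k$. The other levels have capacity zero. Then $M/K\le\nu$ and
$(k+1)K_+/M\ge\theta$, both differences being $O(1/K)$.

\emph{Singly occupied levels.} Suppose that the first $N<K_++K_-$ draws give
distinct levels, and put $u=N/M$. Let $\vartheta$ be the conditional
probability that a given one of these levels is large. The next draw repeats a
level with probability $N(k-1+\vartheta)/(M-N)$. It follows that occupying one
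more level does not increase $\alpha_0$ provided
\begin{equation}
k-1+\vartheta\ge\frac{h(M-N)}{K-gN}. \label{single}
\end{equation}
Since $M/K\le\nu$, the right side is at most
$$
\frac{h\nu(1-u)}{1-tu}=k-1+\theta-\frac{\theta(1-\theta)u}{1-tu}.
$$
To bound the left side, remove one small level from the urn and mark one ball
of a large level. Among all sets of $N-1$ balls from distinct levels, let a
fraction $v$ contain the marked ball. Deleting that ball turns a large level
into a small one, so
$$
\frac{\vartheta}{1-\vartheta}=\frac{(k+1)K_+}{kK_-}\,(1-v).
$$
A ball of a large level lies in no more such sets than a ball of a small level.
Therefore $v\le(N-1)/(M-k)\le u$, where we used $kN\le M$. This gives
$\vartheta\ge\theta-\theta(1-\theta)u/(1-\theta u)$, and (\ref{single}) follows
from $\theta\le t$. Thus $\alpha_0\le1$ whenever all $n_i\le1$.

\emph{Multiply occupied levels.} Take a configuration of non-zero weight with
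$S$ occupied levels. Start with one particle on each and add the others in
rounds, round $j$ supplying the $(j+1)$-th particle wherever it is needed.

The conditional odds that a level holding $j$ particles is large are at most
$K_+(k+1)_j/[K_-(k)_j]$. Indeed, making it large lowers one of the other
capacities, and $\prod_i(m_i)_{n_i}$ increases with the capacities. If $N'=uM$
particles are present, a step of round $j$ therefore multiplies $\alpha_0$ by
at most $\omega_j{\rm e}^{\Lambda(u)}[1+O(1/K)]$, where
$$
\nu\omega_j=k-j+\frac{\theta k}{\theta k+(1-\theta)(k+1-j)},\qquad
\Lambda(u)=\ln\Bigl(1+\frac{\eta u}{1-u}\Bigr).
$$
The $\omega_j$ decrease with $j$. The denominator in $\nu\omega_j$ is at most
$k$, so the fraction is at most $1-(1-\theta)(k+1-j)/k$. Hence
\begin{equation}
\omega_j\le h\,\frac{k+1-j}{k}<1-\frac j{k+1}. \label{om}
\end{equation}

Put $\lambda=k$ for $k\ge3$ and $\lambda=6/(3-\theta)$ for $k=2$, so that
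$S\le K_++K_-\le M/\lambda$. In round $j$ we have
$N'+1\le(j+1)S\le(j+1)M/\lambda$. Since $\Lambda$ increases, summing over the
steps gives
\begin{equation}
\ln\alpha_0(\bn)\le M\int_{S/M}^{N/M}[\psi(u)+O(1/K)]\,\dd u,\qquad
\psi(u)=\Lambda(u)+\ln\omega_{\max(1,\lfloor\lambda u\rfloor)} . \label{psi}
\end{equation}
It suffices to prove that
\begin{equation}
\int_{1/\lambda}^u\psi<0\qquad\mbox{at the nodes } u=j/\lambda<1\ (j\ge2)
\mbox{ and } u=1. \label{nodes}
\end{equation}
For then the same holds for $\psi+\gamma$ with some $\gamma>0$. As $\psi$
increases on $[0,2/\lambda)$ and between nodes, we get $\psi+\gamma\le0$ on
$[0,1/\lambda]$ and, by convexity, $\int_{1/\lambda}^u(\psi+\gamma)\le0$ for all
$u\ge1/\lambda$. The right side of (\ref{psi}) is then non-positive for large
$K$. In checking (\ref{nodes}) we use
$$
\int_0^1\ln(A+C/s)\,\dd s=\ln(A+C)+(C/A)\ln(1+A/C).
$$

Let $k\ge3$, so that $\eta\le1/8$. On $[j/k,(j+1)/k)$ with $1\le j\le k-2$ we
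have $u/(1-u)\le6j/(k+1-j)$, and (\ref{om}) gives $\psi<0$. On the last
interval put $u=1-s/k$. For $k\ge4$ we have $k\eta\le1/3$, so the mean of
$\Lambda$ there is at most $\ln\frac43+\frac13\ln4<\ln\frac52$. For $k=3$ we
have $\eta\le1/9$, so the mean is at most
$\ln\frac{11}9+\frac38\ln\frac{11}3<0.69<\ln2$. Since $\omega_{k-1}<2/(k+1)$,
the integral of $\psi$ over the last interval is negative in both cases.

Let $k=2$. The nodes are $2/\lambda=1-\theta/3$ and $1$, and
$$
\eta=\frac{\theta(1-\theta)}{1+\theta},\quad
\omega_1=\frac23\Bigl(1-\frac\varepsilon4\Bigr),\quad
\omega_2=\frac{1-\varepsilon}3,\quad
\varepsilon\equiv\frac{(1-\theta)^2}{1+\theta+\theta^2}.
$$
On $[1/\lambda,2/\lambda]$ the mean of $1/(1-u)$ is at most the geometric mean
of its end values, hence at most $\sqrt{6/\theta}\le2+3/(4\theta)$. The mean of
$\eta u/(1-u)$ is thus at most
$$
\frac{(1-\theta)(\theta+3/4)}{1+\theta}<\frac{1+\theta^2}{(1+\theta)^2}
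=\frac1{\omega_1}-1 .
$$
Concavity of the logarithm gives (\ref{nodes}) at the first node.

The whole interval $[1/\lambda,1]$ has length $\ell=(3+\theta)/6\ge1/2$, and
$\eta/\ell\le4/13$ because $41\theta^2-31\theta+6>0$. With $u=1-\ell s$ we get
$\Lambda\le\ln[(11+4/s)/13]$. The mean of $\Lambda$ is therefore at most
$\ln\frac{15}{13}+\frac4{11}\ln\frac{15}4<0.63$. The factor $\omega_2$ applies on
a fraction $q=2\theta/(3+\theta)$ of the interval. So the mean of $-\ln\omega$ is
at least
$$
\ln\tfrac32+q\ln2+\tfrac14\varepsilon(1+3q)\ \ge\ \ln\tfrac32+\tfrac13\ln2>0.63 .
$$
For $q\ge1/3$ the middle inequality is immediate. For $q<1/3$ it follows from
$\ln2<3/4$ and $\varepsilon(1+3q)\ge1-3q$, the latter being equivalent to
$3\theta(1-3\theta+4\theta^2)\ge0$. This completes the proof that
$\alpha_0\le1$ for large $K$.

\section{Haldane-Wu state-counting procedure}

As we shall see, the urn of section~5 has too few states. For each density
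$0<n<\nu$ we find another sequence for which $r-r_\HW$ has its global maximum at
$n$. A suitably small admixture of it supplies the missing states at that
density without exceeding (\ref{WH}) at any other.

\emph{The urn.} The coefficient of $x^N$ in (\ref{urn}) is a sum of
polynomially many multinomial terms. Stirling's formula gives
$\ln R_0(N)=Kr_0(N/K)+o(K)$, uniformly in $N$, with
$$
r_0(n)=\inf_{x>0}\Bigl[\sum_m\rho_m\ln f_m(x)-n\ln x\Bigr]
+n\ln\frac n\nu+(\nu-n)\ln\Bigl(1-\frac n\nu\Bigr).
$$
Let $a_m=mu_m=xf_m'/f_m$ and $A_m=1+a_m$. The identities
$f_m-1=mxf_{m-1}=x(mf_m-xf_m')$, well known for Erlang's loss function $1/f_m$,
imply
\begin{equation}
1-\frac1{f_m}=x(m-a_m)=\frac{a_m}{A_{m-1}},\qquad
\frac{u_m}{1-u_m}=xA_{m-1}. \label{rec}
\end{equation}
By induction $u_m$ and $a_m$ increase with $m$. At the minimizing $x$,
$$
n=\nu[(1-\theta)u_k+\theta u_{k+1}]\ge\nu u_k,\qquad
\sigma_0=x(\nu-n)=\sum_m\rho_m(1-1/f_m).
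$$
Both increase with $x$, so $\sigma_0'(n)>0$. From (\ref{c}) and (\ref{rec}),
\begin{equation}
nc_0=(1-\tilde\theta)a_{k-1}+\tilde\theta a_k,\qquad
\frac{\tilde\theta}{1-\tilde\theta}=\frac\theta{1-\theta}\,\frac{1-u_{k+1}}{1-u_k}.
\label{J}
\end{equation}
As $\tilde\theta\le\theta$, we have $nc_0\le(k-1+\theta)u_k\le hn$. Hence
\begin{equation}
0\le c_0\le h<c_\HW,\qquad r_0\le r_\HW . \label{c0}
\end{equation}

We also need the following property:
\begin{equation}
c_0'(n)\le0\qquad\mbox{if }\ n(n+2)\le\nu . \label{mono}
\end{equation}
Put $F_m=\dd\ln a_m/\dd\ln x>0$ and $G_m=1/A_m+xA_m$. Differentiating
(\ref{rec}) gives $G_0F_1=1$ and, for $m\ge1$,
$$
(F_{m+1}-F_m)(1+xA_m)=1-G_mF_m,\qquad
(F_{m+1}-F_m)(1-1/A_m)=1-G_mF_{m+1}.
$$
Since $u_k\le n/\nu$ and $k\le\nu$, the hypothesis implies $u_k(2+ku_k)\le1$,
that is, $xA_{k-1}A_k\le1$. Therefore $G_m\le G_{m-1}$ for $1\le m\le k$. For
these $m$,
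$$
G_{m-1}F_m\le1\ \Rightarrow\ G_mF_m\le1\ \Rightarrow\ F_{m+1}\ge F_m\
\Rightarrow\ G_mF_{m+1}\le1 .
$$
Thus $F_1\le\dots\le F_{k+1}$. By (\ref{J}), $\tilde\theta$ then has a
non-positive derivative in $x$, and
$\dd\ln(nc_0)/\dd\ln x\le F_k\le\dd\ln n/\dd\ln x$. This proves (\ref{mono}).

\emph{Densities with $c_\HW<1$.} Here we dilute the urn. For any function
$c(n)$ define
\begin{equation}
\xi=(1+n)\sigma,\qquad \Delta=\xi-n=\frac{n^2(1-c)}{1+nc}. \label{Delta}
\end{equation}
For $0<\zeta<1$, (\ref{dil}) gives
$$
r_\zeta(n)=\max_{0\le l\le n}\Bigl[r_0(l)+\int_l^n\ln(1+s)\,\dd s
-nI(l/n,\zeta)\Bigr].
$$
The maximum is interior because $r_0'$ is bounded. It satisfies
$n=l+(1-\zeta)\xi_0(l)/\zeta$, which determines $l$ uniquely and smoothly since
$\xi_0'>0$. Differentiation in $n$ gives $\xi_\zeta=(n-l)/(1-\zeta)$, so that
\begin{equation}
\xi_\zeta(n)=\xi_0(l)/\zeta,\qquad \Delta_\zeta(n)=\Delta_0(l). \label{scale}
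\end{equation}
Dilution simply rescales $\xi$ at fixed $\Delta$.

Where $\Delta>0$ and $\xi'>0$, differentiating (\ref{Delta}) shows that
$$
c'\le0\quad\Longleftrightarrow\quad
\frac{\dd\ln\Delta}{\dd\ln\xi}\ge1+\frac1{1+n+\Delta/n}.
$$
By (\ref{scale}) the logarithmic derivative is the same for the urn at $l$ and
for the diluted urn at $n$. The bound on the right is smaller at $n$ than at
$l$, because $n>l\ge\sqrt\Delta$. Hence
\begin{equation}
c_0'(l)\le0\quad\Longrightarrow\quad c_\zeta'(n)\le0 . \label{inherit}
\end{equation}

To apply this we bound $\Delta_\HW$. As $2g\le1$, we may use
$(1+sy)^{-g}\ge(1+2gsy)^{-1/2}$ in (\ref{cH}). With $v=gn$ this gives
$$
c_\HW\ge\frac hv\Bigl(\sqrt{\frac{1+v}{1-v}}-1\Bigr)
\ge h\Bigl(1+\frac v2+\frac{v^2}2+\frac{3v^3}8\Bigr).
$$
Using $n^2\ge2n-1$ and $n^3\ge3n-2$ we obtain $(1-c_\HW)/g\le C_0-C_1n$, where
$$
C_0=1+\tfrac12hg+\tfrac34hg^2,\qquad C_1=h\bigl(\tfrac12+g+\tfrac98g^2\bigr).
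$$
By (\ref{Delta}), the inequality $\Delta_\HW<g\delta$ holds for $\delta>0$
whenever
\begin{equation}
\delta(1+n)-n(n+g\delta)(C_0-C_1n)>0 . \label{cubic}
\end{equation}
Only $n<C_0/C_1$ needs checking. There are two cases.

For $g\le1/3$ take $\delta=1/2$. Then $C_0\le7/6$, $C_1\ge1/2$ and
$g\delta\le1/6$. The left side of (\ref{cubic}) is at least
$(18n^3-39n^2+11n+18)/36$, whose minimum on $n\ge0$, at $n\approx1.29$, exceeds
$0.16$.

For $1/3<g\le1/2$ take $\delta=0.355$. Then $C_0\le1.22$ and $g\delta\le0.18$.
Also $C_1\ge0.638$, since $C_1$ is concave on this range with end values $23/36$
and $41/64$. The left side is at least $0.638n^3-1.10516n^2+0.1354n+0.355$,
whose minimum on $n\ge0$, at $n\approx1.09$, exceeds $0.01$.

Now suppose that $c_\zeta(n)=c_\HW(n)$ for some $0<n<\nu$. By (\ref{c0}) and
(\ref{scale}),
$$
\frac{gl^2}{1+hl}\le\Delta_0(l)=\Delta_\HW(n)<g\delta .
$$
In the first case this gives $l<1$, and $\nu\ge3$. In the second it gives
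$l<0.73$, and $\nu\ge2$. Either way $l(l+2)\le\nu$. Then (\ref{mono}) and
(\ref{inherit}) give $c_\zeta'(n)\le0<c_\HW'(n)$. So $c_\zeta-c_\HW$ has at most
one zero, and changes there from positive to negative. By (\ref{c}) such a zero
is the global maximum of $r_\zeta-r_\HW$.

Every density with $c_\HW(n)<1$ is such a zero for some $\zeta$. Indeed
$c_\zeta(n)$ is continuous in $\zeta$, tends to $c_0(n)\le h$ as $\zeta\to1$, and
tends to 1 as $\zeta\to0$, since then $l\to0$.

\emph{Densities with $c_\HW\ge1$.} Here we use the cell with $b=1/c_\HW(n)$.
Its function $c$ is constant while $c_\HW$ increases, so $r-r_\HW$ has its global
maximum at $n$. The maximum is
$$
E=(b+n)\ln(1+n/b)-n-r_\HW(n)\ge0 .
$$
The weights of a cell may exceed 1. Maximizing the bound (\ref{cell}) over $N$
gives $\ln\alpha\le Kp(b-1-\ln b)+o(K)$. We claim that
\begin{equation}
\Psi(n)\equiv p(b-1-\ln b)-E\le0 . \label{Psi}
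\end{equation}
Let $n_*$ be defined by $c_\HW(n_*)=1$. Then $\Psi(n_*)=-E\le0$. As $n\to p$ we
have $1-gn\le b\to0$ and $r_\HW\to p\ln p$, so $\Psi\to0$. With $s=\ln(1+y)$,
differentiation gives
$$
\Psi'(n)=b'(n)\,s\,\Bigl[\frac{1-{\rm e}^{-gs}}{gs}\cdot
\frac1{1-{\rm e}^{-s}}-h\Bigr].
$$
The bracket decreases with $n$, and $b'<0$. So $\Psi'$ can change sign only
from negative to positive, and (\ref{Psi}) follows from the values at the ends.

\emph{The probabilities.} Fix an integer $T\ge2$ and put $\nu_j=j\nu/T$ for
$1\le j<T$. Let $\alpha^{(j)}$ be the diluted urn or cell just found for the
density $\nu_j$, and let $E_j\ge0$ be its maximum of $r-r_\HW$. In both cases
$\alpha^{(j)}\le{\rm e}^{KE_j+o(K)}$, by section~5 and (\ref{dil}), or by
(\ref{Psi}). Let $\alpha^{(0)}$ be the urn diluted with $\zeta=1-1/K$. From
(\ref{dil}),
$$
0<\alpha^{(0)}(\bn)\le1-g/K^2\quad(2\le|\bn|\le M),\qquad
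R^{(0)}(N)\le(1+\nu/K)^NR_0(N)\le{\rm e}^{\nu^2}R_0(N).
$$
We define
\begin{equation}
\alpha=\Bigl(1-\sum_{j=1}^{T-1}\pi_j\Bigr)\alpha^{(0)}
+\sum_{j=1}^{T-1}\pi_j\alpha^{(j)},\qquad
\pi_j={\rm e}^{-K(E_j+1/T)} . \label{final}
\end{equation}
Condition~2 holds by linearity. For $|\bn|\le1$ every component equals 1. For
$2\le|\bn|\le M$ and large $K$ we have
$0<\alpha\le1-g/K^2+T{\rm e}^{-K/T+o(K)}<1$. This is condition~1, and it shows
that the scalar product is positive definite for $N\le M$.

By (\ref{c0}) and the choice of $\pi_j$,
$$
K^{-1}\ln R(N)\le r_\HW(N/K)+o(1),\qquad
K^{-1}\ln R(\lfloor\nu_jK\rfloor)\ge r_\HW(\nu_j)-1/T-o(1),
$$
the first uniformly for $N\le M$. Since $R$ is non-decreasing, $R(0)=1$, and
$r_\HW$ is uniformly continuous, the lower bound extends to all $N\le M$ with an
error that vanishes as $T\to\infty$. Letting $T$ grow sufficiently slowly with
$K$ gives condition~3. This completes the proof of the result stated in the
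introduction. The operator Id of (\ref{final}) has the resolution (\ref{Id}).

For integer $p$ we have $M=pK$. If the levels have a common energy $\epsilon$,
condition~3 shows that $\ln Z$ differs from its Haldane-Wu value by $o(K)$,
uniformly in $\beta$ and $\mu$. The Haldane-Wu entropy is strictly concave, so
the density converges to Wu's distribution~\cite{Wu}:
\begin{equation}
n=\frac1{w+g},\qquad w^g(1+w)^{1-g}={\rm e}^{\beta(\epsilon-\mu)} .
\end{equation}
For finitely many large groups of degenerate levels we take the tensor product
of their operators Id. The dimensions (\ref{harm}) add, a full group
contributing zero. Haldane's dimension therefore remains exact, and each group
has Wu's distribution.

\section{Conclusion}

We have determined exactly when Haldane's dimension and the Haldane-Wu entropy
belong to the same fractional Hilbert space. For $g=1/p$ one identity operator,
with an explicit coherent-state resolution, gives both at all densities. The
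disagreement found in \cite{IG1,SG} is in this case a property of the
particular probabilities used there. For every other $g>0$ the disagreement is
unavoidable above $\nu_c(g)$. For example, $\nu_c(2/5)=5-5/\sqrt3\approx2.11$,
while complete filling is $2.5$.

Our probabilities are correlated within each group of degenerate levels, and we
make no claim about spectra that split such a group. We have also imposed
condition~1 only on the probabilities of states, and not on each ratio
$\alpha(\bn+\mathbf e_i)/\alpha(\bn)$. If these ratios are required to be at most
1 as well, the bound $\nu\le\nu_c$ still applies, but we have not shown that it
is then attained.

\end{document}
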